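\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{introconstr}{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Cl{{\rm Cl}}
\def\div{{\rm div}}
\def\ord{{\rm ord}}
\def\Aut{{\rm Aut}}
\def\GL{{\rm GL}}
\def\Spec{{\rm Spec}}
\def\quot{/\!\!/}
\def\rq#1{\widehat{#1}}
\def\ol#1{\overline{#1}}

\title[The Hurwitz formula and iteration of Cox rings]%
{Platonic tuples, the Hurwitz formula \\ and iteration of Cox rings}
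\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantsev, Braun, Hausen and Wrobel proved that the iterated
Cox rings of a log terminal singularity with a torus action of
complexity one reach a factorial ring, and that the iteration
is governed by the derived series of a solvable reductive group.
We give a short proof without a case analysis of platonic triples.
It rests on one identity: passing to the Cox ring multiplies the
orbifold Euler characteristic of the quotient curve by a positive
integer, and this integer exceeds one unless the Cox ring is factorial.
\end{abstract}

\maketitle

\section{Introduction}

The mechanism of this note is already visible for surfaces.
Starting with the du Val singularity $E_7$ and passing repeatedly
to the spectrum of the Cox ring, one meets $E_6$, $D_4$, $A_1$
and finally $\CC^2$.
Each of these surfaces has an effective $\CC^*$-action whose
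non-trivial orbits are parametrized by a projective line.
We record the orders $\mu_y > 1$ of the isotropy groups of these orbits
and the orbifold Euler characteristic $\chi = 2 - \sum (1 - 1/\mu_y)$:
$$
\begin{array}{c|ccccccccc}
 & \CC^2 & \to & A_1 & \to & D_4 & \to & E_6 & \to & E_7
\\
\hline
\mu_y & \text{none} & & \text{none} & & 2,2,2 & & 3,3,2 & & 4,3,2
\\
\chi & 2 & & 2 & & 1/2 & & 1/6 & & 1/12
\end{array}
$$
From right to left, every step multiplies $\chi$ by a positive integer.
Since $\chi \le 2$, the factor one has to occur, and at that step
the chain arrives at a factorial variety.
We show that this argument works in every dimension.
This yields a short proof of the main result of Arzhantsev, Braun,
Hausen and Wrobel~\cite{ABHW}, their Theorems~2 and~3,
together with their Theorem~1 on which it depends.
We keep their numbering.
Their classification of compound du Val threefolds is not treated here.

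We work over $\CC$.
A \emph{variety of Type~2} is, in this note, a normal affine variety~$X$
with an effective action of a torus $\TT$ of dimension $\dim(X)-1$
such that all invariant and all invertible regular functions
are constant.
If $X$ is rational, then $\Cl(X)$ is finitely generated and so is
the Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\OO_X(D)).
$$
The quasitorus $H = \Spec \, \CC[\Cl(X)]$ acts on the
\emph{total coordinate space} $\ol{X} = \Spec \, \mathcal{R}(X)$
with quotient $X$.
By~\cite{HaSu,HaHe,HaWr}, the ring $\mathcal{R}(X)$ has the following shape;
a proof is included in Section~\ref{sec:fibers}.

\begin{introconstr}
\label{constr:ring}
Take integers $r \ge 1$ and $m \ge 0$, exponent vectors
$l_i \in \ZZ_{>0}^{n_i}$ with $n_i \ge 1$ for $i = 0, \ldots, r$,
and pairwise linearly independent linear forms
$\lambda_0, \ldots, \lambda_r$ in two variables $U_0,U_1$.
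With $T_i^{l_i} := T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}$, set
$$
R \ := \
\CC[U_0,U_1,T_{ij},S_1,\ldots,S_m]
\, / \,
\langle T_i^{l_i} - \lambda_i; \ i = 0, \ldots, r \rangle.
$$
Eliminating $U_0,U_1$ leaves the $r-1$ trinomials expressing the
linear dependence of three consecutive $\lambda_i$.
Thus these are the rings of Type~2 of~\cite{ABHW}.
\end{introconstr}

A tuple $(c_0, \ldots, c_r)$ of positive integers is \emph{platonic}
if $\sum (1 - 1/c_i) < 2$.
Equivalently, up to order and up to adding or deleting ones, it is
one of
$$
(5,3,2), \quad (4,3,2), \quad (3,3,2), \quad (x,2,2), \quad (x,y,1).
$$
The ring $R$ is \emph{platonic} if picking one entry from each $l_i$
always results in a platonic tuple.
For a Cox ring, this refers to the presentation given by the torus action.

\begin{introthm}
\label{thm:lt}
Let $X$ be a rational $\QQ$-Gorenstein variety of Type~2.
Then $X$ is log terminal precisely when $\mathcal{R}(X)$ is platonic.
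\end{introthm}

In~\cite{ABHW}, this is derived from the anticanonical complex.
We attach to $X$ an orbifold Euler characteristic $\chi(X) \le 2$
and show that both conditions mean $\chi(X) > 0$.
In this form the criterion is due to Liendo and
S\"u\ss~\cite[Cor.~5.8]{LiSu};
we verify it directly by means of an invariant pluricanonical form.

\begin{introthm}
\label{thm:iteration}
Let $X_1$ be a rational log terminal variety of Type~2.
Then total coordinate spaces $X_{i+1} := \ol{X}_i$ can be formed
successively, and some $X_p$ is factorial.
Stopping at the first such $p$ gives a uniquely determined chain
$$
\xymatrix@C=36pt{
X_p \ar[r]^{\quot H_{p-1}}
&
X_{p-1} \ar[r]^{\quot H_{p-2}}
&
\ \cdots \ \ar[r]^{\quot H_2}
&
X_2 \ar[r]^{\quot H_1}
&
X_1,
}
$$
and the rings $R_i := \OO(X_i)$ with $i \ge 2$ are platonic.
\end{introthm}

Two things have to be shown: every $X_i$ is rational, so that the next
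Cox ring exists, and the process ends.
The original proof obtains the first from a genus formula and an
arithmetic rationality criterion.
For the second, it computes the exponents of the next Cox ring
for each platonic triple.
Hausen and Wrobel~\cite{HaWr2} extend these computations beyond the
log terminal case.
Braun~\cite{Br} and Braun and Moraga~\cite{BrMo} prove far more general
finiteness theorems, using the minimal model program and finiteness
results on quasi-\'etale covers;
in~\cite{BrMo}, the case of complexity one is also described by
coverings of a log pair on $\PP^1$.
Here, both points follow at once from
$$
\chi(\ol{X}) \ = \ d \cdot \chi(X),
$$
where $d$ is the degree of the covering between the quotient curves
of $\ol{X}$ and $X$; see Theorem~\ref{thm:chi}.
This covering was studied by Altmann and Petersen~\cite{AlPe}.
Closest to our argument is the proof of Vezier~\cite[Thm.~3.5.2]{Ve},
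who follows the exponent vectors along the covering to show that
the iteration is finite, in a sense that allows it to end at
a non-rational variety.
We feed that comparison of exponents into the Hurwitz formula.
Rationality and termination then need no separate arguments, and
neither the exponent vectors nor the singularities of the later
stages have to be determined.

\begin{introthm}
\label{thm:quotient}
In the setting of Theorem~\ref{thm:iteration}, the following holds.
\begin{enumerate}
\item
The ring $R_p$ is factorial and platonic, and a solvable reductive
group $G$ acts on $X_p$ with $X_p \quot G = X_1$.
\item
The derived series $G = G^{(0)} \supseteq G^{(1)} \supseteq \ldots$
recovers the chain: one has $X_i = X_p \quot G^{(i-1)}$ and
$H_i = G^{(i-1)}/G^{(i)}$.
\end{enumerate}
\end{introthm}

As in~\cite{ABHW}, the group $G$ is obtained by lifting automorphisms.
To find its derived series, we adapt the semi-invariant argument
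of Arzhantsev and Gaifullin~\cite[Sec.~3]{ArGa}.
Apart from textbook material, our proofs use only the three general
properties of Cox rings listed in Remark~\ref{rem:cox}.
No result on torus actions of complexity one is assumed.

\tableofcontents

\section{Fibers and the Cox ring}
\label{sec:fibers}

This section introduces $\chi(X)$ and relates it to the Cox ring.
We first collect the general facts to be used;
see~\cite[Secs.~1.5 and~1.6]{ADHL} for (C1) and (C2),
and \cite[Thm.~5.1]{ArGa} for (C3).

\begin{remark}
\label{rem:cox}
Let $X$ be any normal affine variety with $\OO(X)^* = \CC^*$ and
finitely generated $\Cl(X)$, and let $R$ be its Cox ring.
\begin{itemize}
\item[(C1)]
$R$ is a normal domain with $R^H = \OO(X)$, and no component
$R_{[D]}$ is zero.
Its non-zero homogeneous elements are the canonical sections $1_D$
of the effective divisors $D$.
Up to scalars, $1_D$ is unique, $1_{D+D'} = 1_D1_{D'}$, and
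$f \mapsto f1_D = 1_{D+\div(f)}$ is an isomorphism
$\Gamma(X,\OO_X(D)) \to R_{[D]}$.
\item[(C2)]
If $R$ is finitely generated, then $q \colon \ol{X} \to X$ is a
principal $H$-bundle over the smooth locus, the preimage of the
singular locus has codimension at least two, and $q^*D = \div(1_D)$.
Hence distinct prime divisors pull back to non-zero reduced divisors
without common components, and every $H$-invariant divisor on $\ol{X}$
is a pullback and therefore principal.
\item[(C3)]
Every automorphism of $X$ has a \emph{lift}, that is, an extension to an
automorphism of $R$ permuting the homogeneous components.
The lifts of the identity are the elements of $H$.
\end{itemize}
\end{remark}

\begin{construction}
\label{constr:fibers}
Let $X$ be of Type~2, not necessarily rational, and let $M$ be the
character lattice of $\TT$.
As the action is effective, there are homogeneous rational functions
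$t_1, \ldots, t_s$ whose weights form a basis of $M$.
Localizing at a homogeneous function so that they become units,
we obtain an invariant open subset
$$
Y_0 \times \TT \ \subseteq \ X
$$
with a smooth affine curve $Y_0$.
Its smooth completion $Y$, the \emph{quotient curve}, has function field
$\CC(X)^{\TT}$.
By L\"uroth's theorem, $X$ is rational if and only if $Y = \PP^1$.
In that case $Y_0 \times \TT$ is factorial, so every divisor on $X$
is linearly equivalent to an invariant one.

For a prime divisor $E$ on a normal birational model of $X$,
the restriction of $\ord_E$ to $\CC(Y)$ is $l_E \cdot \ord_{y(E)}$
with $l_E \in \ZZ_{\ge 0}$ and $y(E) \in Y$;
if $l_E = 0$, we choose $y(E)$ arbitrarily.
Summing over the prime divisors $D \subseteq X$, we define the
\emph{fibers}
$$
F_y \ := \ \sum_{y(D) = y} l_D D,
\qquad \text{so that} \quad
\div_X(f) \ = \ \sum_{y \in Y} \ord_y(f) F_y
\quad \text{for } f \in \CC(Y)^*.
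$$
No $F_y$ is zero, because a non-constant function on $Y$ with its only
pole at $y$ cannot be regular on $X$.
Only finitely many prime divisors miss $Y_0 \times \TT$, and they
are invariant.
Thus all fibers are invariant, almost all are prime divisors,
and only finitely many invariant prime divisors belong to no fiber.
\end{construction}

\begin{definition}
Let $\mu_y$ be the largest coefficient of $F_y$ and $g(Y)$ the genus of~$Y$.
The \emph{orbifold Euler characteristic} attached to $X$ is
$$
\chi(X)
\ := \
2 - 2g(Y) - \sum_{y \in Y} \Bigl( 1 - \frac{1}{\mu_y} \Bigr)
\ \le \ 2.
$$
\end{definition}

\begin{proposition}
\label{prop:cox}
Let $X$ be rational of Type~2.
Choose distinct $y_0, \ldots, y_r \in Y$, where $r \ge 1$, such that
the fibers over all other points are prime, and write
$F_{y_i} = \sum_j l_{ij} D_{ij}$.
Let $E_1, \ldots, E_m$ be the invariant prime divisors belonging to no fiber.
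\begin{enumerate}
\item
The group $\Cl(X)$ is finitely generated, and $\mathcal{R}(X)$ is a ring
as in Construction~\ref{constr:ring} with the exponents $l_{ij}$.
It is platonic if and only if $\chi(X) > 0$.
\item
The lifts of the elements of $\TT$ form a quasitorus $\rq{\TT}$ with
$\rq{\TT}/H = \TT$.
With the action of its unit component $\ol{\TT}$, the variety $\ol{X}$
is of Type~2.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_0$ be the group of invariant divisors modulo the divisors of
invariant functions, that is, modulo all $F_y - F_{y'}$.
It is generated by the $D_{ij}$ and the $E_k$.
Sending $u \in M$ to the divisor of a rational function of weight $u$
gives a sequence
$$
0 \ \to \ M \ \to \ K_0 \ \to \ \Cl(X) \ \to \ 0.
$$
It is exact, since every class contains an invariant divisor and a
rational function is determined by its divisor up to a scalar.

For $w \in K_0$, let $R_w \subseteq R := \mathcal{R}(X)$ be spanned by
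the $1_D$ with $D$ effective, invariant and of class $w$.
The sections of an invariant divisor form a non-zero rational $\TT$-module.
So every class in $\Cl(X)$ contains an effective invariant $D$, and
if $D$ has class $w \in K_0$, then multiplication by $1_D$ maps the
weight $u$ part of $\Gamma(X,\OO_X(D))$ onto $R_{w+u}$.
Hence the $R_w$ form a $K_0$-grading of $R$, which refines the
$\Cl(X)$-grading and extends the $M$-grading of $\OO(X)$.

We prove~(i). Fix a coordinate $z$ on $Y = \PP^1$ and substitute
$$
U_0 \mapsto 1_{F_\infty}, \qquad
U_1 \mapsto z1_{F_\infty}, \qquad
T_{ij} \mapsto 1_{D_{ij}}, \qquad
S_k \mapsto 1_{E_k}.
$$
A linear form in $U_0,U_1$ with zero $y$ goes to a canonical section of $F_y$.
For suitably scaled forms $\lambda_i$ with zero $y_i$, we thus obtain
a $K_0$-graded homomorphism $R' \to R$, where $R'$ is the ring of
Construction~\ref{constr:ring}.
It is onto, because its image contains $1_D$ for every invariant prime
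divisor $D$.

By its relations, $R'$ is spanned by products $v \cdot \varphi$, where
$\varphi$ is a form in $U_0,U_1$ and $v$ is a monomial in the
$T_{ij}, S_k$ divisible by no $T_i^{l_i}$.
The divisors of two such monomials are effective and contain no whole
fiber; so they coincide if they differ by an integral combination of fibers.
As the fibers are linearly independent, the $K_0$-degree of
$v \cdot \varphi$ determines $v$ and $\deg(\varphi)$.
Consequently, every homogeneous element of $R'$ is a single
product $v \cdot \varphi$.
For $\varphi \ne 0$, its image in the domain $R$ is non-zero, because
$\varphi(1,z) \ne 0$. Thus $R' \cong R$.
This ring is platonic if and only if $(\mu_{y_0}, \ldots, \mu_{y_r})$
is a platonic tuple, which means $\chi(X) > 0$.

We prove~(ii).
The quasitorus $\rq{\TT} := \Spec \, \CC[K_0]$ acts effectively on $\ol{X}$
by lifts of elements of $\TT$, and it maps onto $\TT$ with kernel $H$.
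By (C3), it comprises all these lifts.
By (C2), we have $\dim(\ol{X}) = \dim(X) + \dim(H) = \dim(\ol{\TT}) + 1$.
For a sufficiently divisible $c > 0$, the assignment
$$
F_y \mapsto c, \qquad
D_{ij} \mapsto c/(n_il_{ij}), \qquad
E_k \mapsto 1
$$
defines a homomorphism $K_0 \to \ZZ$.
This is a one-parameter subgroup of $\ol{\TT}$ under which all generators
of the domain $R$ have positive weight.
Hence $R^{\ol{\TT}} = \CC$ and $R^* = \CC^*$.
\end{proof}

\section{Invariant forms and singularities}

Let $X$ be normal and suppose that a rational $\imath$-canonical form
$\Omega$ has neither zeros nor poles on $X$.
For a prime divisor $E$ on a normal birational model, with a center on~$X$,
the \emph{log discrepancy} is $a(E) = 1 + \ord_E(\Omega)/\imath$.
Log terminality means $a(E) > 0$ for all such $E$, and it suffices to
test the exceptional divisors of one log resolution~\cite[Sec.~2.3]{KoMo}.
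In view of Proposition~\ref{prop:cox}~(i), the following statement
proves Theorem~\ref{thm:lt}.

\begin{proposition}
\label{prop:lt}
A rational $\QQ$-Gorenstein variety $X$ of Type~2 is log terminal
if and only if $\chi(X) > 0$.
\end{proposition}

\begin{lemma}
\label{lem:discr}
For $X$ as in the proposition, let $b_y$, $y \in Y$, be rational numbers,
almost all zero, with sum $2$.
Then there are an integer $\imath > 0$ and a homogeneous $h \in \CC(X)^*$
such that
$$
a(E) \ = \ l_E(1 - b_{y(E)}) + \ord_E(h)/\imath
$$
for every invariant prime divisor $E$ on an equivariant normal birational
model having a center on $X$.
In particular, every invariant prime divisor $D \subseteq X$ satisfies
\begin{equation}
\label{eq:ordh}
\ord_D(h)/\imath \ = \ 1 - l_D(1 - b_{y(D)}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\imath$ such that $\imath K_X$ is Cartier and all $\imath b_y$
are integers.
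On $Y = \PP^1$, there is a rational $\imath$-canonical form $\eta$ with
divisor $-\imath \sum b_y y$.
On $X$, consider the invariant $\imath$-canonical form
$$
\Omega \ := \ \eta \otimes \tau^{\otimes \imath},
\qquad
\tau \ := \ \frac{dt_1}{t_1} \wedge \ldots \wedge \frac{dt_s}{t_s}.
$$
Given $E$, take a coordinate $z$ on $Y$ vanishing at $y(E)$.
Since $\ord_E$ is invariant, its value on a polynomial in
$z, t_1, \ldots, t_s$ is the least value on a homogeneous component,
and, by the choice of $z$, the least value on a monomial occurring in it.
After a unimodular monomial change of these coordinates, $\ord_E$ is
therefore the order along a coordinate hyperplane.
Such a change preserves $dz/z \wedge \tau$ up to sign, so this form
has order $-1$ along $E$.
The function $\eta / (dz/z)^{\otimes \imath}$ has order
$\imath(1-b_{y(E)})$ at $y(E)$. Thus
$$
\ord_E(\Omega)/\imath \ = \ l_E(1-b_{y(E)}) - 1.
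$$

It remains to find a homogeneous $h$ with $\div_X(h\Omega) = 0$.
The divisor $B := \div_X(\Omega)$ is invariant and Cartier, so
$1 \in \Gamma(X,\OO_X(B)) \cdot \Gamma(X,\OO_X(-B))$.
Hence there are non-zero homogeneous sections $h$ of $B$ and $h'$ of $-B$
whose product has weight zero and thus is constant.
The effective divisors $\div(h) + B$ and $\div(h') - B$ add up to zero,
and so both vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lt}]
Let $X$ be log terminal, and apply the lemma to any admissible $b_y$.
In each fiber $F_y$, pick a component $D_y$ with coefficient $\mu_y$.
For homogeneous $f \in \CC(X)^*$, set
$$
\nu(f) \ := \ \sum_{y \in Y} \frac{\ord_{D_y}(f)}{\mu_y}.
$$
Equation~(\ref{eq:ordh}) gives
$\nu(h) = \imath \sum (1/\mu_y - 1 + b_y) = \imath \chi(X)$.
Principal divisors on $Y$ have degree zero, so $\nu(f)$ is a linear
function of the weight of $f$.
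It is non-negative for regular $f$, and positive if in addition $f$
vanishes along some $D_y$. In particular, $\nu \ne 0$.
Changing the basis of $M$, we may assume $\nu(t_1) > 0$ and
$\nu(t_j) = 0$ for $j \ge 2$.
Let $E$ be the divisor $t_1 = 0$ of $Y \times \CC \times (\CC^*)^{s-1}$.
Then $l_E = 0$, and $\ord_E = \nu/\nu(t_1)$ on homogeneous functions.
Thus $\ord_E$ is non-negative on $\OO(X)$, which means that $E$ has a
center on $X$. The lemma yields
$$
0 \ < \ a(E) \ = \ \chi(X)/\nu(t_1).
$$

Conversely, let $\chi(X) > 0$.
Take a homogeneous $0 \ne f \in \OO(X)$ vanishing on the singular locus.
Let $S \subseteq Y$ be a finite set of at least two points containing
all $y$ with $\mu_y > 1$ and $y(D)$ for all components $D$ of $\div(f)$.
Because of $\sum_S (1-1/\mu_y) < 2 \le |S|$, we can apply the lemma with
$$
1 - 1/\mu_y \ < \ b_y \ \le \ 1 \quad \text{for } y \in S,
\qquad\qquad
b_y \ = \ 0 \quad \text{for } y \notin S.
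$$
By~(\ref{eq:ordh}), the function $h$ is regular and vanishes along
$\div(f)$, hence on the singular locus.
Take an equivariant log resolution which is an isomorphism over the smooth
locus~\cite[Chap.~3]{Ko}.
Each of its exceptional prime divisors $E$ is invariant and has
$\ord_E(h) > 0$. The lemma gives $a(E) > 0$.
\end{proof}

\section{The quotient curve of the total coordinate space}

We come to the central identity.
The total coordinate space carries the actions of
$\ol{\TT} \subseteq \rq{\TT}$ provided by Proposition~\ref{prop:cox}~(ii).

\begin{theorem}
\label{thm:chi}
Let $X$ be rational of Type~2 and let $d$ be the order of
$\rq{\TT}/\ol{\TT}$. Then
$$
\chi(\ol{X}) \ = \ d \cdot \chi(X).
$$
Moreover, if $d = 1$, then $\ol{X}$ is factorial.
\end{theorem}

\begin{proof}
Let $\ol{Y}$ be the quotient curve of $\ol{X}$.
The group $\rq{\TT}/\ol{\TT}$ acts on $\CC(\ol{Y})$ with fixed field
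$\CC(\ol{X})^{\rq{\TT}} = \CC(X)^{\TT} = \CC(Y)$.
It acts faithfully, since each of its characters is the weight of a
Laurent monomial in the $T_{ij}$ and $S_k$.
So $\ol{Y} \to Y = \PP^1$ is a Galois covering of degree $d$.
Denote by $e_x$ its ramification index at $x \in \ol{Y}$.

Given $y \in Y$, take a coordinate on $Y$ vanishing at $y$.
Computing its divisor of zeros on $\ol{X}$ once via $X$ and once
via $\ol{Y}$, we obtain
\begin{equation}
\label{eq:fibers}
q^*F_y \ = \ \sum_{x \mapsto y} e_x F_x.
\end{equation}
By (C2), the largest coefficient on the left is $\mu_y$.
The summands on the right have no common components and are permuted
transitively by $\rq{\TT}$.
Hence $\mu_y = e_x\mu_x$ for every $x$ over $y$.
The Hurwitz formula $2 - 2g(\ol{Y}) = 2d - \sum (e_x - 1)$ now gives
$$
\chi(\ol{X})
\ = \
2d - \sum_{x \in \ol{Y}} \Bigl( e_x - \frac{1}{\mu_x} \Bigr)
\ = \
2d - \sum_{y \in Y} \sum_{x \mapsto y} e_x \Bigl( 1 - \frac{1}{\mu_y} \Bigr)
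\ = \
d \cdot \chi(X).
$$

If $d = 1$, then $\ol{Y} = \PP^1$, so every divisor on $\ol{X}$ is linearly
equivalent to one which is invariant under $\ol{\TT} = \rq{\TT}$.
The latter is $H$-invariant and thus principal by~(C2).
\end{proof}

\begin{example}
The identity also explains how the iteration can break down.
In~\cite[Sec.~5]{ABHW}, one finds a chain $X_3 \to X_2 \to X_1$ of surfaces
where $\mathcal{R}(X_1)$ has the exponents $(3,3,4)$, the ring
$\mathcal{R}(X_2)$ has the exponents $(4,4,4)$, and $X_3$ is the cone over
the Fermat quartic curve, which has genus three.
Here $\chi(X_1), \chi(X_2), \chi(X_3)$ are $-1/12$, $-1/4$, $-4$,
and the factors are $3$ and $16$.
\end{example}

\section{Proof of Theorems~\ref{thm:iteration} and~\ref{thm:quotient}}

Log terminality enters only once, at the bottom of the chain.

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Proposition~\ref{prop:lt} gives $\chi(X_1) > 0$.
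Suppose that $X_i$ is of Type~2 with $\chi(X_i) > 0$.
Then its quotient curve has genus zero, so $X_i$ is rational.
By Proposition~\ref{prop:cox}, its Cox ring $R_{i+1}$ is platonic and
$X_{i+1} = \Spec \, R_{i+1}$ is of Type~2.
By Theorem~\ref{thm:chi}, we have $\chi(X_{i+1}) = d_i \chi(X_i) > 0$
with an integer $d_i \ge 1$.
Thus all $X_i$ exist, and
$$
d_1 \cdots d_i \cdot \chi(X_1) \ = \ \chi(X_{i+1}) \ \le \ 2
$$
for all $i$.
Hence some $d_i$ equals one, and then $X_{i+1}$ is factorial.
The chain is unique because each variety determines its Cox ring up to
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Being factorial, $R_p$ is its own Cox ring, and so it is platonic,
also for $p = 1$.
Let $G_1 \subseteq \Aut(X_1)$ be the trivial group, and let
$G_{i+1} \subseteq \Aut(X_{i+1})$ consist of all lifts of elements of $G_i$.
By (C3), there are exact sequences
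$$
1 \ \to \ H_i \ \to \ G_{i+1} \ \to \ G_i \ \to \ 1.
$$
Set $G := G_p$ and $N_i := \ker(G \to G_i)$.
The group $G$ preserves the subrings $R_1 \subseteq \ldots \subseteq R_p$.
We have $N_1 = G$ and $N_p = 1$, and $N_i$ acts on $R_{i+1}$ through
$N_i/N_{i+1} = H_i$.
So $G$ is solvable, and descending induction gives $R_p^{N_i} = R_i$.

To finish~(i), we show that $G$ is a reductive algebraic group.
Let $\TT_i$ be the torus acting on $X_i$.
We claim that some closed subgroup $C_i \subseteq \TT_i$ is a subgroup
of finite index of $G_i$.
Start with $C_1 = 1$.
The lifts of the elements of $C_i$ form a subgroup of finite index in
$G_{i+1}$, and by Proposition~\ref{prop:cox}~(ii) this is a closed
subgroup of~$\rq{\TT}_i$.
Its intersection with the unit component $\TT_{i+1}$ serves as $C_{i+1}$.
By the claim, every element of $R_p$ lies in a finite-dimensional
$G$-stable subspace.
Choose such a subspace $V$ generating $R_p$.
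Then $G \subseteq \GL(V)$ is a finite union of cosets of the
quasitorus $C_p$.
Hence it is closed, acts algebraically on $X_p$ and has a torus as its
unit component.

For~(ii), we show by descending induction on $i$ that $N' := [N_i,N_i]$
equals $N_{i+1}$; note that $N'$ is closed~\cite[Sec.~17.2]{Hu}.
As $H_i$ is abelian, $N' \subseteq N_{i+1}$, which settles $i = p-1$.
For $i \le p-2$, the induction hypothesis gives
$N_{i+2} = [N_{i+1},N_{i+1}] \subseteq N'$.
So $N'/N_{i+2}$ is a closed subgroup of $H_{i+1}$.

The group $N_i/N'$ is abelian and reductive, hence a quasitorus.
Therefore $R_{i+2}^{N'}$ is spanned by eigenvectors of $N_i$.
Such an eigenvector $f$ is in particular $H_{i+1}$-homogeneous, so
$f = 1_D$ for a divisor $D$ on $X_{i+1}$.
Since $N_i$ preserves $\div(f)$, which is the pullback of $D$,
the divisor $D$ is $H_i$-invariant.
By (C2), applied to $X_{i+1} \to X_i$, it is principal.
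Thus all $N'$-invariants of $R_{i+2}$ have degree zero in $\Cl(X_{i+1})$.
As every degree occurs in $R_{i+2}$, no non-trivial character of $H_{i+1}$
is trivial on $N'/N_{i+2}$.
This forces $N' = N_{i+1}$.
We conclude $N_i = G^{(i-1)}$, which proves~(ii).
\end{proof}

\begin{remark}
Equation~(\ref{eq:fibers}) also gives $\mu_y = e_x\mu_x$ if $\mu_y$ is
defined as the greatest common divisor of the coefficients of $F_y$
instead of their maximum.
With this change, the same proofs show that the iteration reaches a factorial
ring whenever the greatest common divisors of $l_0, \ldots, l_r$ form a
platonic tuple.
For affine varieties, this is the sufficient condition
of~\cite[Thm.~1.1]{HaWr2}.
\end{remark}

\end{document}
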